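\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\argmin}{\operatorname*{argmin}}

\begin{document}

\begin{center}
{\large\bf Online Generalized Additive Models on Non-stationary Streams:\\
The Minimax Trade-off between Memory and Risk}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\it Abstract:}
Online estimates of generalized additive models can match the full-data fit when the observations are identically distributed. We determine how much memory this takes when they are not. Suppose that there are at least two components, of smoothness $s>1/2$, and that the stream departs from one fixed additive model by at most $\Delta$ in root mean square. The minimax risk of one-pass estimates that retain $S$ bits is, up to powers of $\log n$,
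\[
n^{-2s/(2s+1)}+S^{-2s}+\min\big\{(\Delta^2/S)^{2s/(2s+1)},\ S^{-2s(2s+1)/(4s+1)}\big\}.
\]
For $s=2$, about $n^{1/5}$ bits suffice under arbitrary drift of the covariates and about $n^{9/25}$ bits suffice under arbitrary drift of any kind. A single change point of vanishing size makes $n^{9/25}$ bits necessary. The upper bounds come from a leverage-score subsample whose estimating equation is corrected by sparse-grid moments or by online predictions. They need no condition on the design and give relative efficiency tending to one.

\vspace{6pt}
\noindent{\it Key words and phrases:} Distribution drift; Generalized additive models; Memory constraint; Minimax risk; Streaming data.
\end{quotation}

\section{Introduction}

A generalized additive model (GAM) writes a transformed conditional mean as a sum of univariate functions, and can therefore be estimated at the one-dimensional rate (Stone, 1985, 1986). It is usually fitted by splines or by backfitting (Hastie and Tibshirani, 1990; Yu, Park and Mammen, 2008). These \emph{batch} methods revisit the whole sample many times, which is impossible when the data arrive as a stream and cannot be kept.

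Yang and Yao (2021), published as Yang, Yao and Zhao (2024), introduced online smooth backfitting and bounded its efficiency relative to the batch estimate. Minimax rates have since been obtained by stochastic gradient methods (Zhang and Simon, 2022; Chen and Klusowski, 2024) and by dynamic splines (Xue and Yao, 2022). Yi, Wang and Zhao (2026) match the batch spline fit to first order in univariate generalized regression. Quan and Lin (2024) showed that about $n^{1/(2s+1)}$ memory units are necessary and sufficient for the minimax rate in univariate regression of smoothness $s$. All of this work assumes independent and identically distributed (i.i.d.) observations, so that any stretch of the stream represents the rest.

We remove that assumption. Streams such as the nine years of flight records analysed by Yang and Yao arrive in calendar order, and both the covariates and their effects may change along the way. The batch fit does not depend on the order of the data, and it estimates the best additive model for the whole period. We ask how much an online method must remember in order to do the same. A uniform subsample does not achieve this, because it attains the batch rate only if it holds a fixed fraction of the data. For the identity link one can store the Gram matrix of a spline basis, which has about $n^{2/(2s+1)}$ entries. For other links the estimating equations are nonlinear, and no such statistic is available.

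Our main idea is to split the score into a part that can be summed exactly and a small remainder that is subsampled. For an arbitrary stream, we use the fact that a smooth function of an additive predictor has mixed smoothness. It is thus approximated on a sparse grid at the univariate rate, up to logarithms. For a stream close to one fixed GAM, we use the score of a running prediction instead.

The two constructions turn out to be optimal. Put
\begin{equation}\label{eq:exp}
\alpha=\frac{2s}{2s+1},\qquad \gamma=\frac{2s}{1+\alpha}=\frac{2s(2s+1)}{4s+1}.
\end{equation}
Theorem \ref{thm:minimax} shows that the minimax risk with $S$ bits and drift $\Delta$ is, up to logarithmic factors,
\begin{equation}\label{eq:Phi}
\Phi(n,S,\Delta)=n^{-\alpha}+S^{-2s}+\min\{(\Delta^2/S)^{\alpha},\,S^{-\gamma}\}.
\end{equation}
The first two terms are those of the i.i.d.\ theory. To our knowledge the third is new, both as an upper and as a lower bound. It implies that the memory needed for the batch rate $n^{-\alpha}$ is
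\begin{equation}\label{eq:Sstar}
S^*=\max\Big[n^{1/(2s+1)},\ \min\big\{n\Delta^2,\ n^{(4s+1)/(2s+1)^2}\big\}\Big],
\end{equation}
again up to logarithms. Drift of the covariates alone is therefore free. Drift of the regression function costs a power of $n$, and this cost saturates below the size of the Gram matrix. The exponents are the same for all standard links and every fixed number $d\ge2$ of covariates.

Several ingredients are borrowed. The sampling rule and its spectral analysis are those of Cohen, Musco and Pachocki (2016). The correction is the difference estimator of survey sampling (Cassel, S\"arndal and Wretman, 1976), and its repeated use resembles the iterative Hessian sketch (Pilanci and Wainwright, 2016). Huggins, Adams and Broderick (2017) use polynomial moments as approximate sufficient statistics in parametric models, and sparse grids go back to Smolyak (1963). Our running prediction is the online Newton step (Hazan, Agarwal and Kale, 2007) with a sampled Hessian, as in Calandriello, Lazaric and Valko (2017). Memory lower bounds by one-way communication appear in Quan and Lin (2024) and, for parametric streaming and continual learning, in Dagan, Kur and Shamir (2019) and Chen, Papadimitriou and Peng (2022).

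Section \ref{sec:method} reviews the batch estimate and constructs the online estimates. Section \ref{sec:alg} gives the algorithm and counts its memory. Section \ref{sec:th} states the results, and the Supplementary Materials at the end contain all proofs.

\section{Methodology}\label{sec:method}

\subsection{Batch spline estimate}

We observe $(X_t,Y_t)\in[0,1]^d\times\R$ for $t=1,\dots,n$, where $d\ge2$ is fixed. Let $\mu$ be the inverse link, $V$ the variance function and $\rho=\mu'/V(\mu)$. The negative quasilikelihood and its derivative, the score, are
\[
\ell(u,y)=\int_0^u\rho(v)\{\mu(v)-y\}\,dv,\qquad \ell'(u,y)=\rho(u)\{\mu(u)-y\}.
\]
Fix $s>1/2$ and $R>0$. Let $\|\cdot\|_{C^s}$ be the H\"older norm on $[0,1]$, based on $\lceil s\rceil-1$ derivatives, and let
\[
\cF=\Big\{f(x)=\sum_{j=1}^df_j(x_j):\ \|f_j\|_{C^s}\le R\Big\}.
\]

Fix an integer $r\ge\max(2,s)$. Let $a(x)\in\R^p$, $p=d(m+r-1)$, stack the uniform B-splines of order $r$ on $m$ equal intervals in each coordinate. Its entries are nonnegative and sum to $d$. Write $a_t=a(X_t)$, $f_\theta=a^\top\theta$ and $\BB=[-B,B]^p$. If the constant $B$ is large enough, which we assume, then every $f\in\cF$ has an approximant (de Boor, 2001, Chapter XII)
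\begin{equation}\label{eq:spline}
f^\circ=f_{\theta^\circ},\qquad \theta^\circ\in\BB,\qquad\|f-f^\circ\|_\infty\le Cm^{-s}.
\end{equation}
The batch estimate is $\widehat f=f_{\widehat\theta}$, where
\begin{equation}\label{eq:batch}
\widehat\theta\in\argmin_{\theta\in\Theta}\ \sum_{t=1}^n\ell(a_t^\top\theta,Y_t)+J(\theta).
\end{equation}
Here $\Theta\subset\BB$ is nonempty, closed and convex, and $J$ is convex and continuous. This covers regression splines, roughness penalties, group lasso penalties and shape constraints. We write $\widehat z_t=\ell'(\widehat f(X_t),Y_t)$ for the batch scores and $\|g\|_n^2=n^{-1}\sum_tg(X_t)^2$.

\subsection{Online corrected subsample}

Each observation is given a feature vector $\phi_t\in\R^D$ whose first $p$ entries are $a_t$. Choose an integer $k\ge1$, and put $c=120k\log n$, $\lambda=1/D$ and $A_0=\lambda I$. At time $t$, let $\tau_t=\phi_t^\top A_{t-1}^{-1}\phi_t$ and pick a power of two $\pi_t$ with
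\begin{equation}\label{eq:prob}
\min(1,c\tau_t)\le\pi_t\le\min(1,4c\tau_t).
\end{equation}
With probability $\pi_t$, retain the observation and set $w_t=1/\pi_t$. Otherwise set $w_t=0$. Then put $A_t=A_{t-1}+w_t\phi_t\phi_t^\top$. This matrix is represented by the retained observations and is not stored.

Given \emph{surrogate scores} $z=(z_1,\dots,z_n)$, define
\begin{equation}\label{eq:corr}
\theta(z)\in\argmin_{\theta\in\Theta}\ \sum_{t=1}^nw_t\,\ell(a_t^\top\theta,Y_t)+\theta^\top\sum_{t=1}^n(1-w_t)z_ta_t+J(\theta).
\end{equation}
This is a weighted GAM fit on the subsample with an added linear term. If $z=\widehat z$, the batch estimate solves \eqref{eq:corr} whatever the weights. We therefore need surrogates close to $\widehat z$ for which $\sum_tz_ta_t$ can be recovered from a small summary.

\subsection{Surrogate scores}

\emph{Method I: sparse-grid moments.} Let $L=\lceil\log_2k\rceil$. Consider all dyadic boxes in $[0,1]^d$ with side lengths $2^{-l_1},\dots,2^{-l_d}$, where $l_1+\dots+l_d\le L$. On each box take the $r^d$ monomials of degree less than $r$ in each local coordinate, where local coordinates range over $[0,1]$, and extend them by zero. Collect these functions in a vector $\psi(x)$. It has $O\{k(L+1)^{d-1}\}$ entries. Put
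\[
e_t=\big(\psi(X_t),\,Y_t\psi(X_t)\big),\qquad\phi_t=(a_t,e_t),
\]
and accumulate the matrix $M=\sum_ta_te_t^\top$. After the pass, start from any $\theta^{(0)}\in\Theta$ and iterate
\begin{equation}\label{eq:iter}
\begin{split}
\zeta^{(j)}&=\argmin_\zeta\ \sum_tw_t\{\ell'(a_t^\top\theta^{(j)},Y_t)-e_t^\top\zeta\}^2+\lambda|\zeta|^2,\\
\theta^{(j+1)}&=\theta(z)\quad\text{with }z_t=e_t^\top\zeta^{(j)}.
\end{split}
\end{equation}
The required sum is $\sum_tz_ta_t=M\zeta^{(j)}$. The estimate $\widetilde\theta$ is the iterate with $j=\lceil\log_2n\rceil$. The summary does not involve the link, the variance function, $J$ or $\Theta$, so these can be chosen after the data are gone.

\medskip\noindent
\emph{Method II: running predictions.} Take $\phi_t=a_t$ and $\vartheta_0=0$. Let $\kappa>0$ be such that $\kappa\le\ell''(u,y)\le1/\kappa$ for $|u|\le d\max(B,R)$ and all possible responses $y$. Set
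\begin{equation}\label{eq:ons}
z_t=\ell'(a_t^\top\vartheta_{t-1},Y_t),\qquad
\vartheta_t=\operatorname{Proj}_{t}\big\{\vartheta_{t-1}-(2/\kappa)z_tA_t^{-1}a_t\big\},
\end{equation}
where $\operatorname{Proj}_t$ is the projection onto $\BB$ in the norm $|v|_{A_t}=(v^\top A_tv)^{1/2}$. Accumulate $\sum_tz_ta_t$, and keep $z_t$ with each retained observation. The estimate is $\widetilde\theta=\theta(z)$.

\medskip
For either method we write $\widetilde f=f_{\widetilde\theta}$.

\subsection{Selection of the tuning parameters}

In Method I the subsample and the matrix $M$ both have size about $mk$. The sparse grid leaves a remainder of order $k^{-s}$ in the score, and the subsample reduces the effect of this remainder by a further factor $k^{-1/2}$. Equating $k^{-s-1/2}$ with the spline bias $m^{-s}$ gives $k\approx m^{\alpha}$, hence memory $m^{1+\alpha}$. This explains the exponent $\gamma$ in \eqref{eq:exp}. In Method II the remainder is of order $\Delta$, which leads to $k\approx1+\Delta^2m^{2s}$.

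\section{Computational Details}\label{sec:alg}

The two methods share one algorithm.

\medskip
\noindent\fbox{\parbox{0.96\textwidth}{
{\bf Algorithm 1.} Online GAM by corrected subsampling.
\begin{enumerate}\itemsep0pt
\item For $t=1,\dots,n$:
\begin{enumerate}\itemsep0pt
\item form $\phi_t$ and draw $w_t$ according to \eqref{eq:prob};
\item in Method I, add $a_te_t^\top$ to $M$; in Method II, carry out \eqref{eq:ons} and add $z_ta_t$ to its running sum;
\item if $w_t\neq0$, store the observation and its weight, and in Method II also $z_t$.
\end{enumerate}
\item In Method I, iterate \eqref{eq:iter}. In Method II, solve \eqref{eq:corr} once.
\end{enumerate}}}
\medskip

Lemma \ref{lem:sample} shows that, with probability at least $1-2n^{-3}$, at most $CcD\log n$ observations are retained and no weight exceeds $n^C$. If either bound is violated, the algorithm stops and returns zero. The memory bounds below thus hold with certainty.

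Suppose the data are recorded with $O(\log n)$ bits, as in (A2) below. The entries of $a_t$ and $e_t$ are then rational with a common denominator of $O(\log n)$ bits, so $M$ is stored exactly with $O(\log n)$ bits per entry. In Method II, the stored values of $\vartheta_t$ and $z_t$ are rounded towards zero on a dyadic grid of mesh between $n^{-4}/2$ and $n^{-4}$. For $m,k\le n$, the memory in bits is at most
\begin{equation}\label{eq:mem}
Ck(m+k)(\log n)^{d+2}\ \text{ for Method I},\qquad Ckm(\log n)^3\ \text{ for Method II}.
\end{equation}
Memory here means the bits retained between observations. Each step is a linear system or a convex program. Rule \eqref{eq:prob} needs $\tau_t$ only within a factor of two, so $\tau_t$ can be computed iteratively from the retained rows without forming $A_{t-1}$. We have not tried to optimize the running time.

\section{Theoretical Analysis}\label{sec:th}

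We use the following assumptions.
\begin{enumerate}
\item[(A1)] The functions $\mu$ and $\rho$ are real analytic on $\R$. The responses lie in a closed interval $\cY$ that has $\mu(0)$ in its interior. For every compact $I$, the function $\ell''$ is bounded above and below by positive constants on $I\times\cY$.
\item[(A2)] The observations are multiples of $2^{-b}$ with $b=O(\log n)$, and $|Y_t|\le n^2$. They are independent of the random numbers used by the algorithm, and so are $J$ and $\Theta$.
\item[(A3)] $E(Y_t^2\mid X_1,Y_1,\dots,X_{t-1},Y_{t-1},X_t)\le\sigma^2$, where $\sigma>|\mu(0)|$ is fixed.
\end{enumerate}
Assumption (A1) holds for Gaussian, logistic, probit and Poisson regression. Assumption (A2) only serves to count bits, and is dropped in Theorem \ref{thm:minimax}. Nothing is assumed about the design, so the covariates may be sorted, discrete or functionally dependent. Constants $C$ depend only on $d,s,r,R,B,\sigma,\mu,\rho,\cY$ and the constant in (A2). We take $n$ larger than such a constant and $1\le m,k\le n$.

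The first result involves no statistical model.

\begin{thm}\label{thm:any}
Under (A1) and (A2), for every data set in every order, Method I satisfies
\[
E\|\widetilde f-\widehat f\|_n^2\le C\Big\{\frac{(\log n)^{2d-2}}{k^{2s+1}}\Big(1+\frac1n\sum_tY_t^2\Big)+\frac1k\inf_{f\in\cF}\|\widehat f-f\|_n^2+\frac1n\Big\},
\]
where the expectation is over the sampling only.
\end{thm}

When the responses nearly follow one GAM, less memory is needed. Let $\mu_t$ be the conditional mean of $Y_t$ given the past and $X_t$, and define
\[
\Delta_f^2=\frac1n\sum_{t=1}^nE\{\mu_t-\mu(f(X_t))\}^2 .
\]
In the next theorem each covariate may depend on the past data in any way.

\begin{thm}\label{thm:near}
Under (A1)--(A3), for every $f\in\cF$, Method II satisfies
\[
E\|\widetilde f-\widehat f\|_n^2\le\frac Ck\Big\{\Delta_f^2+\frac mn+m^{-2s}+E\|\widehat f-f\|_n^2\Big\}+\frac Cn .
\]
\end{thm}

In the spirit of Yang and Yao (2021), define the relative efficiency as $\mathit{eff}=E\|\widehat f-f\|_n^2/E\|\widetilde f-f\|_n^2$. The batch competitor here is \eqref{eq:batch} rather than smooth backfitting.

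\begin{cor}\label{cor:eff}
Assume (A1)--(A3). Let $m\asymp n^{1/(2s+1)}$, and suppose that $E\|\widehat f-f\|_n^2\asymp n^{-\alpha}$ for some $f\in\cF$. Then $\mathit{eff}=1+O(1/\log n)$ in each of the following cases.
\begin{enumerate}
\item[(i)] Method I with $k=\lceil m^\alpha(\log n)^d\rceil$, which uses $O\{n^{(4s+1)/(2s+1)^2}(\log n)^{3d+2}\}$ bits.
\item[(ii)] Method II with $k=\lceil(\log n)^2\rceil$, which uses $O\{n^{1/(2s+1)}(\log n)^5\}$ bits, provided that $\Delta_f^2=O(n^{-\alpha})$.
\end{enumerate}
\end{cor}

We now compare these methods with all others. An \emph{$S$-bit estimate} keeps a state in $\{0,1\}^S$. It updates the state from each new observation and outputs a function determined by the final state. The update and output maps are arbitrary measurable maps, and may depend on $t$, on $n$ and on an independent random seed of unlimited length.

For $0\le\Delta\le\infty$, let $\cP(\Delta)$ be the set of laws under which the observations are independent, not necessarily identically distributed, have responses in $\cY$, satisfy (A3), and admit an $f^*\in\cF$ with $\Delta_{f^*}\le\Delta$ and
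\begin{equation}\label{eq:target}
\sum_{t=1}^nE\{\ell'(f^*(X_t),Y_t)\,g(X_t)\}=0\quad\text{for all bounded additive }g .
\end{equation}
By convexity, $f^*$ minimizes the expected loss of the pooled data among bounded additive functions, so it is the target of the batch fit. It is unique in the norm $\|g\|_P^2=n^{-1}\sum_tEg(X_t)^2$. The case $\Delta=0$ is a correct GAM with arbitrarily drifting covariates. The case $\Delta=\infty$ places no limit on drift or misspecification. Define
\[
\mathcal R(n,S,\Delta)=\inf_{S\text{-bit }\widetilde f}\ \sup_{\cP(\Delta)}E\|\widetilde f-f^*\|_P^2 .
\]

\begin{thm}\label{thm:minimax}
Let $d\ge2$ and $s>1/2$, and assume (A1). With $\Phi$ as in \eqref{eq:Phi}, for all $n\ge3$, all integers $S\ge1$ and all $0\le\Delta\le\infty$,
\[
C^{-1}\,\Phi(n,S,\Delta)\ \le\ \mathcal R(n,S,\Delta)\ \le\ C\,\Phi\big(n,\,S/(\log n)^{3d+3},\,\Delta\big).
\]
The lower bound already holds for streams with at most one change point, at the known time $\lfloor n/2\rfloor$, such that each half is an i.i.d.\ sample from a correct GAM whose design density lies in $[1/2,3/2]$ and has uniform marginals.
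\end{thm}

For $s=2$ the threshold \eqref{eq:Sstar} has three regimes.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Drift & $\Delta\le n^{-2/5}$ & $n^{-2/5}\le\Delta\le n^{-8/25}$ & $\Delta\ge n^{-8/25}$\\
\hline
Bits for risk $n^{-4/5}$, up to logarithms & $n^{1/5}$ & $n\Delta^2$ & $n^{9/25}$\\
\hline
\end{tabular}
\end{center}
In particular, any method confined to the $n^{1/5}$ bits that suffice for i.i.d.\ data has risk at least of order $n^{-4/9}$ on some stream with one change point. The obstruction comes from the dependence between covariates. The first half of the stream carries a matrix in the joint law of two covariates. The second half selects a vector, and backfitting multiplies the two. The matrix must be remembered before the vector is known.

Two limitations remain. We have not determined the exact power of $\log n$, and the choice of $m$ and $k$ uses $n$ and $s$, as well as $\Delta$ for Method II.

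\section*{Supplementary Materials}
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}

We write $|v|$ for the Euclidean norm and $|v|_A^2=v^\top Av$. Vectors $\theta$ and $\zeta$ are regarded as elements of $\R^D$ by padding with zeros. We analyse the algorithm without its stopping rule. The two versions agree on the event $\cE$ below. Since all estimates are uniformly bounded, the complement of $\cE$ adds $O(n^{-3})$ to any risk.

\subsection*{S1. The corrected subsample}

In this section the data are fixed. Put
\[
G=\lambda I+\sum_t\phi_t\phi_t^\top,\qquad \eta=1/(2\sqrt k).
\]
For large $n$ we have $D\le n^2$ and $\tr G\le n^6$.

\begin{lem}\label{lem:sample}
There is an event $\cE$ of probability at least $1-2n^{-3}$ with the following properties.
\begin{enumerate}
\item[(a)] On $\cE$, $-\eta G\preceq A_n-G\preceq\eta G$.
\item[(b)] On $\cE$, at most $CcD\log n$ weights are nonzero, and none exceeds $n^C$.
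\item[(c)] If $\xi_t$ is determined by the data and $w_1,\dots,w_{t-1}$, then
\[
E\Big[1_{\cE}\Big|\sum_t(w_t-1)\xi_t\phi_t\Big|_{G^{-1}}^2\Big]\le\frac2c\sum_tE\xi_t^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $h_t=|\phi_t|^2_{G^{-1}}$, and let $T$ be the first $t$ at which $A_t\preceq2G$ fails. For $t\le T$ we have $\tau_t\ge h_t/2$, and hence
\begin{equation}\label{eq:dich}
\pi_t=1\quad\text{or}\quad h_t/\pi_t\le2/c .
\end{equation}
The matrix martingale
\[
Z_t=\sum_{i\le t\wedge T}(w_i-1)G^{-1/2}\phi_i\phi_i^\top G^{-1/2}
\]
therefore has increments of norm at most $2/c$, and predictable quadratic variation at most $(2/c)I$. For a symmetric $D\times D$ martingale started at zero, with both of these norms at most $v$, Freedman's inequality (Tropp, 2011, Theorem 1.2) states that
\[
P\big(\max_t\|Z_t\|\ge\eta\big)\le2D\exp\{-\eta^2/(2v+2v\eta/3)\}.
\]
Here the bound is at most $2D\exp(-c\eta^2/6)=2Dn^{-5}$. Let $\cE=\{\max_t\|Z_t\|<\eta\}$. On $\cE$ we have $A_{t\wedge T}\preceq(1+\eta)G$ for all $t$, so $T$ does not occur, and (a) follows.

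A retained observation multiplies $\det A_{t-1}$ by $1+\tau_t/\pi_t\ge1+1/(4c)$. On $\cE$ we have $\det A_n/\det A_0\le(2\tr G/\lambda)^D$, which bounds the number of such observations. Also $\tau_t\ge|a_t|^2/(2\tr G)\ge n^{-C}$, which bounds the weights. This proves (b).

On $\cE$ the sum in (c) equals the same sum stopped at $T$. The stopped sum is a martingale whose second moment is $E\sum_{t\le T}(\pi_t^{-1}-1)\xi_t^2h_t$. Now apply \eqref{eq:dich}.
\end{proof}

\begin{lem}\label{lem:fit}
On $\cE$, for every $z\in\R^n$,
\[
\sqrt n\,\|f_{\theta(z)}-\widehat f\|_n\le|\theta(z)-\widehat\theta|_G\le C\Big(1+\Big|\sum_t(w_t-1)(\widehat z_t-z_t)\phi_t\Big|_{G^{-1}}\Big).
\]
\end{lem}

\begin{proof}
The first inequality follows from the definition of $G$. Write $\theta=\theta(z)$ and $v=\theta-\widehat\theta$. The optimality conditions for \eqref{eq:corr} and \eqref{eq:batch} give
\[
\sum_t\{w_t\ell'(a_t^\top\theta,Y_t)+(1-w_t)z_t\}a_t^\top v\ \le\ J(\widehat\theta)-J(\theta)\ \le\ \sum_t\widehat z_ta_t^\top v .
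\]
Rearranging,
\[
\sum_tw_t\{\ell'(a_t^\top\theta,Y_t)-\widehat z_t\}a_t^\top v\le v^\top\sum_t(1-w_t)(\widehat z_t-z_t)\phi_t .
\]
The left side is at least $\kappa(|v|_{A_n}^2-\lambda|v|^2)\ge\kappa(|v|_G^2/2-4B^2)$. Apply the Cauchy--Schwarz inequality on the right and solve the resulting quadratic inequality.
\end{proof}

\subsection*{S2. Proof of Theorem \ref{thm:any}}

\begin{lem}\label{lem:grid}
Let $\chi$ be infinitely differentiable on $\R$. For every $f\in\cF$ there is a vector $\zeta$ with $|\zeta|_\infty\le C_\chi$ and
\[
\|\chi(f)-\psi^\top\zeta\|_\infty\le C_\chi k^{-s}(L+1)^{d-1}.
\]
\end{lem}

\begin{proof}
For $h\in C^s[0,1]$, let $P_lh$ be equal, on each dyadic interval of length $2^{-l}$, to the Taylor polynomial of $h$ of degree $\lceil s\rceil-1$ at the left end point. Put $P_{-1}=0$ and $E_l=P_l-P_{l-1}$. Then $h=\sum_{l\ge0}E_lh$ uniformly. On each interval of level $l$, the function $E_lh$ is a polynomial whose supremum and whose coefficients in the local coordinate are at most $C2^{-ls}\|h\|_{C^s}$. Now expand
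\[
\prod_{j=1}^dh_j(x_j)=\sum_{l_1,\dots,l_d\ge0}\ \prod_{j=1}^dE_{l_j}h_j(x_j).
\]
The terms with $\sum_jl_j\le L$ form a combination of the entries of $\psi$, with coefficients at most $C\prod_j\|h_j\|_{C^s}$. The remaining terms sum in absolute value to at most
\[
C\prod_j\|h_j\|_{C^s}\sum_{l>L}(l+1)^{d-1}2^{-ls}\le C\prod_j\|h_j\|_{C^s}\,k^{-s}(L+1)^{d-1}.
\]

Multiply $\chi$ by a smooth cutoff equal to one on $[-dR,dR]$. Fourier inversion gives
\[
\chi(f(x))=\int\widehat\chi(\omega)\prod_je^{i\omega f_j(x_j)}\,d\omega,
\]
where $\widehat\chi$ decreases faster than any power. By the chain rule, $\|e^{i\omega f_j}\|_{C^s}\le C(1+|\omega|)^{\lceil s\rceil}$. Apply the expansion above with $h_j=e^{i\omega f_j}$, integrate over $\omega$, and take real parts.
\end{proof}

The theorem is trivial for bounded $k$, so we may assume that $\eta$ is below any fixed constant. Fix $f\in\cF$, and recall that $\ell'(f,y)=(\rho\mu)(f)-y\rho(f)$. Lemma \ref{lem:grid}, applied to $\rho\mu$ and to $\rho$, gives a vector $\zeta^*$ with $\lambda|\zeta^*|^2\le C$ such that $\xi_t=\widehat z_t-e_t^\top\zeta^*$ satisfies
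\begin{equation}\label{eq:res}
|\xi_t|\le\kappa^{-1}|\widehat f(X_t)-f(X_t)|+C(1+|Y_t|)k^{-s}(\log n)^{d-1}.
\end{equation}
The $\xi_t$ do not depend on the sampling. Put
\[
\Gamma=\Big|\sum_t(w_t-1)\xi_t\phi_t\Big|_{G^{-1}},\qquad
\Lambda^2=\sum_tw_t\xi_t^2+\lambda|\zeta^*|^2,\qquad
\epsilon_j=|\theta^{(j)}-\widehat\theta|_G .
\]

We work on $\cE$. The ridge criterion in \eqref{eq:iter}, evaluated at $\zeta^*$, equals its minimum plus $|\zeta^{(j)}-\zeta^*|_{A_n}^2$. By the triangle inequality and the bound $\ell''\le1/\kappa$,
\[
|\zeta^{(j)}-\zeta^*|_{A_n}\le\kappa^{-1}|\theta^{(j)}-\widehat\theta|_{A_n}+\Lambda .
\]
Lemma \ref{lem:sample}(a) then gives $|\zeta^{(j)}-\zeta^*|_G\le C(\epsilon_j+\Lambda)$. For $z_t=e_t^\top\zeta^{(j)}$ we have
\[
\sum_t(w_t-1)(\widehat z_t-z_t)\phi_t=\sum_t(w_t-1)\xi_t\phi_t+(A_n-G)(\zeta^*-\zeta^{(j)}).
\]
The last term has $G^{-1}$-norm at most $\eta|\zeta^*-\zeta^{(j)}|_G$. Hence, by Lemma \ref{lem:fit},
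\[
\epsilon_{j+1}\le C(1+\Gamma+\eta\Lambda)+C\eta\epsilon_j .
\]
We may assume $C\eta\le1/2$. Since $\epsilon_0\le C\sqrt n$, the final iterate satisfies $\epsilon_j\le C(1+\Gamma+\eta\Lambda)$. Lemma \ref{lem:sample}(c) and $Ew_t=1$ now give
\[
nE\big[1_{\cE}\|\widetilde f-\widehat f\|_n^2\big]\le C\Big(1+\frac1k\sum_t\xi_t^2\Big).
\]
Insert \eqref{eq:res} and take the infimum over $f$. \qed

\subsection*{S3. Proofs of Theorem \ref{thm:near} and Corollary \ref{cor:eff}}

We first bound the cumulative error of the predictions, ignoring rounding until the end. Take $f^\circ$ from \eqref{eq:spline}, and put $v_t=\vartheta_t-\theta^\circ$ and $u_t=a_t^\top v_{t-1}$. A projection does not increase distances to points of $\BB$, so
\begin{equation}\label{eq:pot}
|v_t|_{A_t}^2\le|v_{t-1}|_{A_{t-1}}^2+w_tu_t^2-\frac4\kappa z_tu_t+\frac4{\kappa^2}z_t^2\,a_t^\top A_t^{-1}a_t .
\end{equation}
Let $E_t$ denote expectation given $X_t$ and all data and weights before time $t$. Under this conditioning $w_t$ and $Y_t$ are independent, $E_tw_t=1$ and $E_tz_t^2\le C$. The score is affine in $y$, and $\mu_t\in\cY$. With $b_t=\ell'(f^\circ(X_t),\mu_t)$, it follows that
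\[
E_t(z_tu_t)\ge\kappa u_t^2-|b_tu_t|,\qquad |b_t|\le C\{|\mu_t-\mu(f(X_t))|+m^{-s}\}.
\]
The two middle terms of \eqref{eq:pot} thus have conditional mean at most $-2u_t^2+Cb_t^2$.

For the last term, note that $a_t^\top A_t^{-1}a_t=\tau_t/(1+w_t\tau_t)$. If $\pi_t=1$, this is at most $\log(1+\tau_t)$. If $\pi_t<1$, then $\tau_t/\pi_t\le1$, and $E_t\log(1+w_t\tau_t)=\pi_t\log(1+\tau_t/\pi_t)\ge\tau_t/2$. In both cases
\[
E_t(a_t^\top A_t^{-1}a_t)\le2E_t(\log\det A_t-\log\det A_{t-1}).
\]
Since $E\tr A_n\le1+dn$ and $\lambda D=1$, Jensen's inequality gives
\[
E\log\det(A_n/\lambda)\le D\log(1+dn)\le Cm\log n .
\]
Summing \eqref{eq:pot} over $t$ and using $|v_0|^2_{A_0}\le B^2$, we obtain
\begin{equation}\label{eq:regret}
\sum_tEu_t^2\le C(m\log n+n\Delta_f^2+nm^{-2s}).
\end{equation}
Rounding $\vartheta_t$ adds at most $Cpn^{-4}\tr A_t$ to the right side of \eqref{eq:pot}. The expected total of these additions is $O(1/n)$, so \eqref{eq:regret} remains true.

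Now condition on the data. The differences $\xi_t=\widehat z_t-z_t$ are determined by $w_1,\dots,w_{t-1}$. Allowing for the rounding of $z_t$, they satisfy
\[
|\xi_t|\le C\{|\widehat f(X_t)-f(X_t)|+m^{-s}+|u_t|+n^{-4}\}.
\]
Lemmas \ref{lem:sample}(c) and \ref{lem:fit} give $nE[1_\cE\|\widetilde f-\widehat f\|_n^2]\le C(1+c^{-1}\sum_tE\xi_t^2)$. Theorem \ref{thm:near} follows from \eqref{eq:regret} and $c=120k\log n$.

For the corollary, note that $\alpha(2s+1)=2s$ and $2s+1>2$. Hence $k\ge m^\alpha(\log n)^d$ implies
\begin{equation}\label{eq:kchoice}
k^{-2s-1}(\log n)^{2d-2}\le m^{-2s}(\log n)^{-2}.
\end{equation}
In both cases Theorems \ref{thm:any} and \ref{thm:near} give $E\|\widetilde f-\widehat f\|_n^2=O\{n^{-\alpha}(\log n)^{-2}\}$. The claim on $\mathit{eff}$ follows from Minkowski's inequality, and the memory bounds follow from \eqref{eq:mem}. \qed

\subsection*{S4. Proof of the upper bound in Theorem \ref{thm:minimax}}

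Take $\Theta=\BB$ and $J=0$.

\begin{lem}\label{lem:batch}
Under any law in $\cP(\infty)$, we have $E\|\widehat f-f^*\|_n^2\le C(m/n+m^{-2s})$. Moreover, every estimate $\widetilde f=f_{\widetilde\theta}$ with $\widetilde\theta\in\BB$ satisfies
\[
E\|\widetilde f-f^*\|_P^2\le C\big(E\|\widetilde f-\widehat f\|_n^2+m/n+m^{-2s}\big).
\]
\end{lem}

\begin{proof}
Let $f^\circ$ approximate $f^*$ as in \eqref{eq:spline}, and let $g$ range over $\{f_\theta-f^\circ:\theta\in\BB\}$, so that $|g|\le2dB$. Let $o(x)$ be a vector of at most $p$ splines forming an orthonormal basis of the spline space for $\|\cdot\|_P$. Put
\[
\Xi=\sup_g\big(\|g\|_P^2-2\|g\|_n^2\big)\ge0,
\]
and let $\varepsilon_t$ be independent random signs. We use symmetrization, and then the contraction inequality, which allows an additive offset inside the supremum (Meir and Zhang, 2003). This gives
\begin{align*}
E\Xi&\le E\sup_g\Big\{\frac4n\sum_t\varepsilon_tg(X_t)^2-\|g\|_P^2\Big\}
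\le E\sup_g\Big\{\frac{16dB}n\sum_t\varepsilon_tg(X_t)-\|g\|_P^2\Big\}\\
&\le(8dB)^2E\Big|\frac1n\sum_t\varepsilon_to(X_t)\Big|^2\le\frac{Cm}n .
\end{align*}
By \eqref{eq:target}, the vector $Z=n^{-1}\sum_t\ell'(f^*(X_t),Y_t)o(X_t)$ has mean zero. Independence and (A3) give $E|Z|^2\le Cm/n$. For $g=\widehat f-f^\circ$, the optimality of $\widehat f$ implies
\[
\kappa\|g\|_n^2\le-\frac1n\sum_t\ell'(f^\circ(X_t),Y_t)g(X_t)\le|Z|\,\|g\|_P+Cm^{-s}\|g\|_n .
\]
Since $\|g\|_P^2\le2\|g\|_n^2+\Xi$, we get $\|g\|_n^2\le C(|Z|^2+\Xi+m^{-2s})$. This is the first claim. The second follows from $\|\widetilde f-f^\circ\|_P^2\le2\|\widetilde f-f^\circ\|_n^2+\Xi$.
\end{proof}

\emph{Rounding the data.} To meet (A2), the algorithm replaces each observation by a point $(X_t',Y_t')$ of a dyadic grid of mesh between $n^{-4}/2$ and $n^{-4}$. It rounds $X_t$, and it clips and rounds $Y_t$ within $\cY\cap[-n^2,n^2]$. Then $E(|Y_t'-Y_t|\mid X_t)\le Cn^{-2}$, and (A3) holds with a larger constant.

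Each $f_\theta$ with $\theta\in\BB$ is $Cm$-Lipschitz, and $f^*$ is H\"older of order at least $1/2$. So the values of these functions change by $O(n^{-2})$. By Jensen's inequality, $\Delta_{f^*}$ increases by at most $O(n^{-2})$. The criterion \eqref{eq:batch} changes, uniformly on $\BB$, by a quantity with bounded expectation. By strong convexity, the batch fit then changes by $O(1/n)$ in expected squared $\|\cdot\|_n$-norm. Rounding therefore adds only $O(1/n)$ to the bounds below.

\emph{Choice of $m$ and $k$.} Put $\bar S=\min\{n,\,S/(\log n)^{3d+3}\}$. The cap at $n$ is harmless, because $\Phi(n,n,\Delta)\le3n^{-\alpha}$. If $n$ is bounded or $\bar S<1$, the zero estimate suffices. Otherwise there are two cases.

If $\bar S^{-\gamma}\le(\Delta^2/\bar S)^\alpha$, use Method I with
\[
m=\big\lceil\min\{n^{1/(2s+1)},\,\bar S^{1/(1+\alpha)}\}\big\rceil,\qquad k=\lceil m^\alpha(\log n)^d\rceil .
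\]
By \eqref{eq:mem}, the memory is at most $C\bar S(\log n)^{3d+2}\le S$. By Theorem \ref{thm:any}, \eqref{eq:kchoice} and Lemma \ref{lem:batch}, the risk is at most $C(m/n+m^{-2s})\le C(n^{-\alpha}+\bar S^{-\gamma})$.

In the opposite case $\Delta\le1$. Use Method II with
\[
m=\big\lceil\min\{n^{1/(2s+1)},\,\bar S,\,(\bar S/\Delta^2)^{1/(2s+1)}\}\big\rceil,\qquad k=\lceil\bar S/m\rceil .
\]
The memory is at most $C\bar S(\log n)^3\le S$, and $\Delta^2/k\le\Delta^2m/\bar S\le2(\Delta^2/\bar S)^\alpha$. By Theorem \ref{thm:near} and Lemma \ref{lem:batch}, the risk is at most $C\{n^{-\alpha}+\bar S^{-2s}+(\Delta^2/\bar S)^\alpha\}$. \qed

\subsection*{S5. Proof of the lower bound in Theorem \ref{thm:minimax}}

Fix $y_-<\mu(0)<y_+$ in $\cY$ with $|y_\pm|\le\sigma$. All responses below take these two values, so their laws are determined by their conditional means. Fix a smooth function $\varphi$ supported in $(0,1)$ with $\int\varphi=0$ and $\int\varphi^2=1$, and put $\varphi_{i,m}(x)=\varphi(mx-i+1)$ for $i=1,\dots,m$. We write $\epsilon>0$ for a small constant, to be chosen. Constants $C$ and $C_1$ do not depend on $\epsilon$.

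\begin{lem}\label{lem:count}
Let $W\in\R^N$ have a density bounded by one. Let $\widehat W$ be a function of a string of $S\le N$ bits and of randomness independent of $W$. The string may depend on $W$ and on the randomness in any way. Then $E|\widehat W-W|^2\ge N/600$.
\end{lem}

\begin{proof}
Given the randomness, $\widehat W$ takes at most $2^N$ values. A ball of squared radius $N/300$ has volume at most $(2\pi e/300)^{N/2}\le4^{-N}$. Hence $P(|\widehat W-W|^2\le N/300)\le1/2$.
\end{proof}

\paragraph{Step 1: the two known terms.}
Take i.i.d.\ data with uniform covariates and conditional mean $\mu(f^*(x_1))$. Then $\Delta_{f^*}=0$ and \eqref{eq:target} holds. For small $f$ and $f'$, the Kullback--Leibler divergence between the corresponding response laws is at most $C(f-f')^2$. The classical argument (Tsybakov, 2009, Section 2.6) therefore gives $\mathcal R\ge n^{-\alpha}/C$.

Next take $m=S$ and $f^*=\epsilon m^{-s}\sum_iW_i\varphi_{i,m}(x_1)$, with $W$ uniform on $[-1,1]^m$. Estimate $W$ by projecting $\widetilde f$ on the $\varphi_{i,m}$. Bessel's inequality and Lemma \ref{lem:count} give $\mathcal R\ge\epsilon^2S^{-2s}/600$.

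If $\Delta<S^{-s}$, then $(\Delta^2/S)^\alpha\le S^{-2s}$ and the proof is complete. Assume from now on that $\Delta\ge S^{-s}$.

\paragraph{Step 2: parameters.}
Put $k_*=\min\{(S\Delta^{1/s})^\alpha,\,S^{\alpha/(1+\alpha)}\}\ge1$. Choose a constant $k_0\ge1$ with $k_0^{1/2-s}\le\epsilon^3$. Let $k$ be the power of two in $[k_0k_*,2k_0k_*)$, and define
\[
\beta=\min(\Delta,k^{-s}),\qquad\delta=\beta/\sqrt k,\qquad m=\lceil\delta^{-1/s}\rceil .
\]
Then $\beta\le\epsilon^3$, $\beta^2\le\epsilon^3\delta$ and $\delta\le2^sm^{-s}$. Moreover,
\begin{equation}\label{eq:par}
\begin{split}
mk&\ge\max\big(k^{1/\alpha}\Delta^{-1/s},\,k^{1+1/\alpha}\big)\ge S,\\
\delta^2&=\min\big(\Delta^2/k,\,k^{-2s-1}\big)\ge(2k_0)^{-2s-1}\min\{(\Delta^2/S)^\alpha,\,S^{-\gamma}\}.
\end{split}
\end{equation}
It remains to show that $\mathcal R$ is at least a constant multiple of $\delta^2$.

\paragraph{Step 3: the streams.}
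Let $H$ be a $k\times k$ Hadamard matrix, so that its entries are $\pm1$ and $H/\sqrt k$ is orthogonal. Put
\[
\mathcal K=\{v\in\R^k:\ |v|_\infty\le1,\ |H^\top v|_\infty\le\sqrt k\}.
\]
Every $k$-dimensional central section of $[-1,1]^{2k}$ has volume at least $2^k$ (Vaaler, 1979). The map $v\mapsto(v,H^\top v/\sqrt k)$ takes $\mathcal K$ onto such a section and multiplies lengths by $\sqrt2$. Hence $\operatorname{vol}(\mathcal K)\ge1$.

Let $U$ be an $m\times k$ matrix with independent rows uniform on $\mathcal K$, and put $W=UH/\sqrt k$. All entries of $U$ and $W$ lie in $[-1,1]$, and $W$ has a density bounded by one on $\R^{mk}$. For $q\in\{1,\dots,k\}$ define
\[
\Sigma(x)=\sum_{i,j}U_{ij}\varphi_{i,m}(x_1)\varphi_{j,k}(x_2),\qquad
h(x)=\epsilon\beta\sum_jH_{jq}\varphi_{j,k}(x_2).
\]
These functions satisfy
\begin{equation}\label{eq:cross}
\int\Sigma h\,dx_1=0,\qquad\int\Sigma h\,dx_2=\epsilon\delta\sum_iW_{iq}\varphi_{i,m}(x_1).
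\end{equation}

Put $\nu=\lfloor n/2\rfloor/n\in[1/3,1/2]$. The first $\nu n$ observations have design density $1+\epsilon\Sigma$ and conditional mean $\mu(0)$. The others have uniform design and conditional mean $\mu\{h/(1-\nu)\}$. For small $\epsilon$ these are valid laws, and the densities lie in $[1/2,3/2]$ and have uniform marginals. The law of the first half depends only on $U$, and the law of the second half depends only on $q$.

\paragraph{Step 4: the target.}
For functions on $[0,1]^2$ with continuous derivatives up to order $r$ in each variable, define
\[
\|F\|_*=\sum_{0\le i,j\le r}\frac{\|\partial_1^i\partial_2^jF\|_\infty}{i!\,j!\,m^ik^j}.
\]
By the Leibniz rule this is a Banach algebra norm. The orthogonal projection onto additive functions,
\[
\Pi F=\int F\,dx_1+\int F\,dx_2-\iint F,
\]
satisfies $\|\Pi F\|_*\le3\|F\|_*$. We also have $\|\Sigma\|_*\le C$ and $\|h\|_*\le C\epsilon\beta$.

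Write
\[
\ell'(u,\mu(v))=\ell''(0,\mu(0))\{u-v+\Upsilon(u,v)\}.
\]
Near the origin, $\Upsilon$ is a convergent power series with no constant or linear terms. Put
\[
\mathcal N(f)=\nu(1+\epsilon\Sigma)\Upsilon(f,0)+(1-\nu)\Upsilon\{f,h/(1-\nu)\}.
\]
For an additive function $f$ of $(x_1,x_2)$, the left side of \eqref{eq:target} is a constant multiple of $\int\{f-h+\nu\epsilon\Sigma f+\mathcal N(f)\}g\,dx$. So \eqref{eq:target} holds if
\[
f=\Psi(f):=h-\nu\epsilon\,\Pi(\Sigma f)-\Pi\mathcal N(f).
\]
Components of $g$ in $x_3,\dots,x_d$ integrate to constants and add no further condition.

By \eqref{eq:cross}, an approximate solution is
\begin{equation}\label{eq:f0}
f^0=h-\nu\epsilon\,\Pi(\Sigma h)=h-\nu\epsilon^2\delta\sum_iW_{iq}\varphi_{i,m}(x_1),
\end{equation}
and $\|f^0-h\|_*\le C\epsilon^2\delta$. Consider the additive functions $f$ with $\|f-f^0\|_*\le\delta$. They satisfy $\|f\|_*\le C\beta$. On this ball, the power series of $\Upsilon$ shows that $\|\mathcal N(f)\|_*\le C\beta^2$ and that $\mathcal N$ is $C\beta$-Lipschitz. For small $\epsilon$, the map $\Psi$ therefore has Lipschitz constant $C(\epsilon+\beta)\le1/2$, and
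\[
\|\Psi(f^0)-f^0\|_*\le C\epsilon\|f^0-h\|_*+C\beta^2\le C_1\epsilon^3\delta\le\delta/2 .
\]
The contraction principle gives a fixed point $f^*$ with
\begin{equation}\label{eq:close}
\|f^*-f^0\|_\infty\le\|f^*-f^0\|_*\le2C_1\epsilon^3\delta .
\end{equation}

We check that the stream belongs to $\cP(\Delta)$. Put $f_1^*=\int f^*dx_2=\int(f^*-h)\,dx_2$ and $f_2^*=f^*-f_1^*$. Since $\|f^*-h\|_*\le C\epsilon^2\delta$, for $0\le i\le r$ we have
\[
\|(f_1^*)^{(i)}\|_\infty\le C\epsilon^2\delta m^i\le C\epsilon m^{i-s},\qquad
\|(f_2^*)^{(i)}\|_\infty\le C\epsilon\beta k^i\le C\epsilon k^{i-s}.
\]
Interpolation between the orders $\lceil s\rceil-1$ and $\lceil s\rceil$ gives $\|f_j^*\|_{C^s}\le C\epsilon\le R$. The same bound holds for $h/(1-\nu)$. Finally, $f^*$ and $h$ are bounded by $C\epsilon\beta$, so $\Delta_{f^*}\le C\epsilon\beta\le\Delta$.

\paragraph{Step 5: decoding.}
Take an $S$-bit estimate with worst-case risk $\mathcal R_0$, and run it on the first half of the stream. From the resulting state, continue the run $k$ times, once for each $q$, with simulated data for the second half. The simulation needs no knowledge of $U$. Call the outputs $\widetilde f_q$, and set
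\[
\widehat W_{iq}=-\frac m{\nu\epsilon^2\delta}\int\widetilde f_q(x)\varphi_{i,m}(x_1)\,dx .
\]
The functions $\sqrt m\,\varphi_{i,m}(x_1)$ are orthonormal and orthogonal to $h$. For each $q$, Bessel's inequality and \eqref{eq:f0} give
\[
\frac1m\sum_i(\widehat W_{iq}-W_{iq})^2\le\frac9{\epsilon^4\delta^2}\int(\widetilde f_q-f^0)^2dx .
\]
The pooled design density is at least $1/2$. By \eqref{eq:close}, the integral therefore has expectation at most $4\mathcal R_0+8C_1^2\epsilon^6\delta^2$.

The matrix $\widehat W$ is a function of an $S$-bit state and of randomness independent of $W$, and $S\le mk$ by \eqref{eq:par}. Averaging over $q$ and applying Lemma \ref{lem:count} yields
\[
\frac1{600}\le\frac{36\,\mathcal R_0}{\epsilon^4\delta^2}+72C_1^2\epsilon^2 .
\]
Choose $\epsilon$ so small that the last term is at most $1/1200$. Then $\mathcal R_0\ge\epsilon^4\delta^2/43200$. Together with \eqref{eq:par} and Step 1, this proves the lower bound. \qed

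\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Calandriello, D., Lazaric, A. and Valko, M. (2017). Second-order kernel online convex optimization with adaptive sketching. \emph{International Conference on Machine Learning}.

Cassel, C. M., S\"arndal, C. E. and Wretman, J. H. (1976). Some results on generalized difference estimation and generalized regression estimation for finite populations. \emph{Biometrika} 63.

Chen, X. and Klusowski, J. M. (2024). Stochastic gradient descent for nonparametric additive regression. arXiv:2401.00691.

Chen, X., Papadimitriou, C. and Peng, B. (2022). Memory bounds for continual learning. arXiv:2204.10830.

Cohen, M. B., Musco, C. and Pachocki, J. (2016). Online row sampling. arXiv:1604.05448.

Dagan, Y., Kur, G. and Shamir, O. (2019). Space lower bounds for linear prediction in the streaming model. \emph{Conference on Learning Theory}.

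de Boor, C. (2001). \emph{A Practical Guide to Splines}, revised edition. Springer.

Hastie, T. and Tibshirani, R. (1990). \emph{Generalized Additive Models}. Chapman and Hall.

Hazan, E., Agarwal, A. and Kale, S. (2007). Logarithmic regret algorithms for online convex optimization. \emph{Machine Learning} 69.

Huggins, J. H., Adams, R. P. and Broderick, T. (2017). PASS-GLM: polynomial approximate sufficient statistics for scalable Bayesian GLM inference. \emph{Advances in Neural Information Processing Systems} 30.

Meir, R. and Zhang, T. (2003). Generalization error bounds for Bayesian mixture algorithms. \emph{J. Mach. Learn. Res.} 4.

Pilanci, M. and Wainwright, M. J. (2016). Iterative Hessian sketch: fast and accurate solution approximation for constrained least-squares. \emph{J. Mach. Learn. Res.} 17.

Quan, M. and Lin, Z. (2024). Optimal one-pass nonparametric estimation under memory constraint. \emph{J. Amer. Statist. Assoc.} 119. arXiv:2208.08668.

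Smolyak, S. A. (1963). Quadrature and interpolation formulas for tensor products of certain classes of functions. \emph{Dokl. Akad. Nauk SSSR} 148.

Stone, C. J. (1985). Additive regression and other nonparametric models. \emph{Ann. Statist.} 13.

Stone, C. J. (1986). The dimensionality reduction principle for generalized additive models. \emph{Ann. Statist.} 14.

Tropp, J. A. (2011). Freedman's inequality for matrix martingales. \emph{Electron. Commun. Probab.} 16.

Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

Vaaler, J. D. (1979). A geometric inequality with applications to linear forms. \emph{Pacific J. Math.} 83.

Xue, D. and Yao, F. (2022). Dynamic penalized splines for streaming data. \emph{Statist. Sinica} 32.

Yang, Y. and Yao, F. (2021). Online generalized additive model. arXiv:2112.09497.

Yang, Y., Yao, F. and Zhao, P. (2024). Online smooth backfitting for generalized additive models. \emph{J. Amer. Statist. Assoc.} 119.

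Yi, H., Wang, Z. and Zhao, X. (2026). Renewable estimation for generalized nonparametric regression with dynamic spline bases and likelihood pullback. arXiv:2611.20904.

Yu, K., Park, B. U. and Mammen, E. (2008). Smooth backfitting in generalized additive models. \emph{Ann. Statist.} 36.

Zhang, T. and Simon, N. (2022). A sieve stochastic gradient descent estimator for online nonparametric regression in Sobolev ellipsoids. \emph{Ann. Statist.} 50. arXiv:2104.00846.

\endgroup
\end{document}
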